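\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,d}
\numberwithin{equation}{section}
\title[Chern's boundedness problem for self-shrinkers]{Chern's boundedness problem for \\ complete embedded self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X:M^n\to\R^{n+1}$ be a complete embedded self-shrinker whose second fundamental form has constant squared norm $S$. We prove that $S\le 4100(n+1)$. This solves the first Chern problem for embedded self-shrinkers in every dimension, with no hypothesis on volume growth, topology or other curvature functions. The proof compares two estimates of the Gaussian volume: embeddedness makes it at most of order $\sqrt S$, while a Heintze--Karcher inequality at a large scale makes it at least of order $S/\sqrt n$. It follows that, in each dimension, these self-shrinkers form a compact family with finitely many diffeomorphism types.
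\end{abstract}
\maketitle

\section{Introduction and main results}

By Huisken's monotonicity formula \cite{Huisken}, singularities of the mean curvature flow are modelled on solutions which shrink homothetically. Embedded models are the ones relevant to flows of embedded hypersurfaces; see Colding--Minicozzi \cite{CM}. Hypersurfaces in this paper are smooth, connected and without boundary. A hypersurface $X:M^n\to\R^{n+1}$ with unit normal $N$ and mean curvature $H$ is {\it a self-shrinker} if
\begin{equation}\label{eq:shrinker}
H+\langle X,N\rangle=0.
\end{equation}
We call it {\it embedded} if $X$ is injective. Properness, which is equivalent to polynomial volume growth by Ding--Xin \cite{DXVolume} and Cheng--Zhou \cite{ChengZhou}, is not part of this definition. We write $S$ for the squared norm of the second fundamental form.

Much of the rigidity theory of self-shrinkers is guided by three questions on closed minimal hypersurfaces of the unit sphere with constant $S$. We list them in the order of Cheng--Li--Wei \cite{CLWpos}.

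\vskip1mm
\noindent
{\bf Chern problems}.
\begin{enumerate}
\item Is $S$ bounded by a constant depending only on the dimension $n$?
\item Is the set of possible values of $S$ discrete?
\item Does the value of $S$ determine the hypersurface?
\end{enumerate}
\vskip1mm
\noindent
In the sphere, the case $n=3$ was settled by Peng--Terng \cite{PT} and Chang \cite{Chang}. For $n\ge4$, a gap above the Clifford value $S=n$ is known, and it was recently widened by Cheng--Li--Wei--Yin \cite{CLWY} and Li--Xu--Xu--Zhao \cite{LXXZ}. As far as we know, problem (1) is open in the sphere for every $n\ge4$, even for embedded hypersurfaces.

These questions have two counterparts for self-shrinkers, because one may require either the scalar curvature $H^2-S$ or $S$ itself to be constant. Cheng--Li--Wei \cite{CLW,CLWpos} classified complete self-shrinkers with positive constant scalar curvature. In the last step they controlled the Gaussian volume through the Bakry--\'Emery Ricci tensor. For constant $S$, the expected answer is the following.

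\vskip2mm
\noindent
{\bf Conjecture}. The image of a complete self-shrinker with constant $S$ is, up to an orthogonal transformation, $S^k(\sqrt k)\times\R^{n-k}$ with $1\le k\le n$, or $\R^n$.
\vskip2mm

The conjecture was proved by Cheng--Ogata \cite{ChengOgata} for $n=2$, and by Fu--Yang \cite{FY} and Guan--Zhao \cite{GZ} for $n=3$. The results in higher dimensions are of two kinds. Those of the first kind exclude small values. Under polynomial volume growth, Cao--Li \cite{CaoLi} excluded $0<S<1$ and Cheng--Wei \cite{ChengWei} excluded $1<S<10/7$. Those of the second kind impose a further curvature condition. For instance, Cheng--Li--Wei proved the conjecture when the scalar curvature is at least $-7/5$ in \cite{CLW}. In \cite{CLWrig} they proved it when the sum of the cubes of the principal curvatures is also constant, provided that $n=4$ or the volume growth is sub-exponential. To our knowledge, no upper bound for $S$ has been obtained from its constancy in any dimension $n\ge4$, even for closed embedded self-shrinkers.

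Our main result answers problem (1) for embedded self-shrinkers in all dimensions, with a bound linear in $n$.

\begin{theorem}\label{thm:main}
If $X:M^n\to\R^{n+1}$ is a complete embedded self-shrinker with constant $S$, then
\[
S\le 4100\,(n+1).
\]
\end{theorem}

It is a consequence of an inequality which does not require $S$ to be constant.

\begin{theorem}\label{thm:pinch}
Let $X:M^n\to\R^{n+1}$ be a complete embedded self-shrinker with bounded $S$. Then
\[
\Bigl(\inf_M S\Bigr)^2\le 4067\,(n+1)\Bigl(1+\sup_M S\Bigr).
\]
\end{theorem}

\begin{remark}
Gap theorems are usually proved by differentiating the Simons identity. Our argument is global instead. If $S$ is large everywhere, then $M$ must fill a ball of radius comparable to $\sqrt S$, with area per unit volume at least comparable to $\sqrt S$. Embeddedness bounds the area per unit volume near the origin by the same order. The monotonicity formula does not allow both, because it makes this density decay at least like the reciprocal of the radius. The last step uses the large scales of $\R^{n+1}$, and so the proof says nothing about minimal hypersurfaces in the sphere.
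\end{remark}

Let $\mathcal M_n$ be the set of complete embedded self-shrinkers in $\R^{n+1}$ with constant $S$, and let $\mathcal S_n$ be the set of their values of $S$. Theorem~\ref{thm:main} gives the following finiteness theorem in the direction of problems (2) and (3).

\begin{theorem}\label{thm:finite}
For every $n$, the following statements hold.
\begin{enumerate}
\item $\mathcal M_n$ is compact under smooth convergence with multiplicity one on compact sets. Its members have finitely many diffeomorphism types.
\item The Gaussian volume takes finitely many values on the closed members of $\mathcal M_n$.
\item $\mathcal S_n$ is a finite union of points and compact intervals. It is finite unless, for some $k\le n$, there is a continuous path of closed members of $\mathcal M_k$ along which $S$ varies.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not rule out the paths in Theorem~\ref{thm:finite}\,(3). Thus problem (2) and the conjecture remain open. For properly immersed self-shrinkers, our method bounds a constant $S$ only in terms of $n$ and the Gaussian volume; see Proposition~\ref{prop:lower}.
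\end{remark}

\section{Geometric conventions and identities}

We use the notation of \cite{CLWpos}. The shape operator $h=(h_{ij})$ is defined by $dN=-dX\circ h$, and its eigenvalues are $\lambda_1,\dots,\lambda_n$. Thus $H=\sum_i\lambda_i$, $S=\sum_i\lambda_i^2$ and $\Delta X=HN$. Euclidean derivatives are denoted by $D$ and $\bar\Delta$, and $B_r(x)$ is an open Euclidean ball. Set
\[
\varphi=\frac{|X|^2}2,\qquad d\mu_\varphi=e^{-\varphi}d\mu,\qquad
\mathcal Lv=\Delta v-\langle X,\nabla v\rangle .
\]
We normalize the Gaussian volume as
\[
\mathcal F(M)=(2\pi)^{-\frac{n+1}2}\int_Md\mu_\varphi .
\]
From \eqref{eq:shrinker} and the Gauss equation, one has
\begin{equation}\label{eq:basic}
|\nabla\varphi|^2=|X|^2-H^2,\qquad \Delta\varphi=n-H^2,\qquad
\Ric_\varphi:=\Ric+\nabla^2\varphi=g-h^2 .
\end{equation}
For a smooth function $f$ on an open subset of $\R^{n+1}$, we have $\Delta f=\bar\Delta f-D^2f(N,N)+H\langle Df,N\rangle$ along $M$. Hence
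\begin{equation}\label{eq:restrict}
\mathcal Lf=\bar\Delta f-\langle X,Df\rangle-D^2f(N,N).
\end{equation}
The normal exponential map $E(p,s)=X(p)+sN(p)$ satisfies
\begin{equation}\label{eq:exp}
|\det dE|=\prod_i|1-s\lambda_i|,\qquad |E|^2=|X|^2-2sH+s^2 .
\end{equation}

The first lemma is a form of Huisken's monotonicity formula; compare \cite[Section~7]{CM}.

\begin{lemma}\label{lem:mono}
Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker. For $\sigma\ge1$ and $\omega\in\R^{n+1}$,
\begin{gather}
\int_Me^{-\frac{|X|^2}{2\sigma^2}}\dd\mu\le\sigma^n\int_Md\mu_\varphi,\label{eq:scale}\\
\frac d{dt}\int_Me^{-\frac{|X-t\omega|^2}2}\dd\mu
=-t\int_M\langle\omega,N\rangle^2e^{-\frac{|X-t\omega|^2}2}\dd\mu.\label{eq:translate}
\end{gather}
\end{lemma}

\begin{proof}
By \cite{DXVolume}, $M$ has Euclidean volume growth, and $|H|\le|X|$. So we may differentiate under the integrals and integrate by parts. The divergence of $e^{-|X|^2/2\sigma^2}X^T$ has integral zero, which gives
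\[
\int_M\Bigl(\frac{|X|^2}{\sigma^2}-n\Bigr)e^{-\frac{|X|^2}{2\sigma^2}}\dd\mu
=-\Bigl(1-\frac1{\sigma^2}\Bigr)\int_MH^2e^{-\frac{|X|^2}{2\sigma^2}}\dd\mu .
\]
Hence $\sigma^{-n}\int_Me^{-|X|^2/2\sigma^2}d\mu$ is non-increasing for $\sigma\ge1$. This proves \eqref{eq:scale}. Next, \eqref{eq:shrinker} gives
\[
\Div\bigl(e^{-\frac{|X-t\omega|^2}2}\omega^T\bigr)
=-\bigl(\langle X-t\omega,\omega\rangle+t\langle\omega,N\rangle^2\bigr)e^{-\frac{|X-t\omega|^2}2},
\]
and integration yields \eqref{eq:translate}.
\end{proof}

The second lemma is a case of the $L^1$-Liouville theorem of Grigor'yan; see \cite{Grigoryan}. We derive it from the Bakry--\'Emery comparison.

\begin{lemma}\label{lem:L1}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with bounded $S$. Let $v\ge0$ be locally Lipschitz, with $\mathcal Lv\le0$ weakly and $\int_Mv\dd\mu_\varphi<\infty$. Then $v$ is smooth and $\mathcal Lv=0$.
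\end{lemma}

\begin{proof}
Let $r$ be the distance from a fixed point of $M$. By \eqref{eq:basic}, $\Ric_\varphi$ is bounded below. Along minimizing geodesics we have $\partial_r\mathcal Lr\le-\Ric_\varphi(\partial_r,\partial_r)$; see Wei--Wylie \cite{WeiWylie}. Therefore $\mathcal Lr\le Cr$ weakly on $\{r>1\}$.

Let $\eta$ be smooth and non-increasing, with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $a>1$, put $\chi=\eta(r/a)$. Then $\mathcal L\chi\ge-C\,\mathbf 1_{\{r\ge a\}}$ weakly, with $C$ independent of $a$. The non-negative measure $\nu=-(\mathcal Lv)\,\mu_\varphi$ thus satisfies
\[
\int_M\chi\dd\nu=\int_M\langle\nabla\chi,\nabla v\rangle\dd\mu_\varphi
\le C\int_{\{r\ge a\}}v\dd\mu_\varphi .
\]
Letting $a\to\infty$, we get $\nu=0$. Smoothness follows from elliptic regularity.
\end{proof}

\section{A lower bound on the Gaussian volume}

In this section embeddedness is not used. We begin with an algebraic lemma.

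\begin{lemma}\label{lem:algebra}
Let $x_1,\dots,x_n\le1$ and $a\ge0$ satisfy $\sum_ix_i^2\ge a^2$. Then
\[
\prod_i(1-x_i)e^{x_i}\le(1+a)e^{-a}.
\]
\end{lemma}

\begin{proof}
For $t\ge0$, put
\[
\psi(t)=t-\log(1+t)=t^2\int_0^1\frac{\xi\dd\xi}{1+t\xi}.
\]
Then $\psi$ is increasing and $\psi(t)/t^2$ is decreasing. For $x\le1$ we have $0\le(1-x)e^x\le e^{-\psi(|x|)}$. Indeed, the second inequality is an equality for $x\le0$, and for $0\le x\le1$ it reads $\frac{1-x}{1+x}\le e^{-2x}$. Let $b^2=\sum_ix_i^2$; we may assume $b>0$. Since $|x_i|\le b$,
\[
\sum_i\psi(|x_i|)\ge\frac{\psi(b)}{b^2}\sum_ix_i^2=\psi(b)\ge\psi(a).
\]
This proves the lemma.
\end{proof}

We now use the method of Heintze--Karcher \cite{HK}; see Morgan \cite{Morgan} for its weighted form. We apply it to a Gaussian measure whose variance grows with $\inf_MS$.

\begin{proposition}\label{prop:lower}
Let $X:M^n\to\R^{n+1}$ be a properly immersed self-shrinker with $S\ge S_0\ge27(n+1)$. Then
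\[
\mathcal F(M)\ge\frac{4S_0}{45\sqrt{27(n+1)}}.
\]
\end{proposition}

\begin{proof}
Put
\[
r_0=\frac{\sqrt{S_0}}3,\qquad \sigma^2=\frac{r_0^2}{3(n+1)}=\frac{S_0}{27(n+1)}\ge1 .
\]
The centered Gaussian probability measure of variance $\sigma^2$ on $\R^{n+1}$ has second moment $(n+1)\sigma^2=r_0^2/3$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\int_{B_{r_0}(0)}e^{-\frac{|Y|^2}{2\sigma^2}}\dd Y\ge\frac23\,(2\pi\sigma^2)^{\frac{n+1}2}.
\end{equation}

Let $Y\in B_{r_0}(0)$. Since $X$ is proper, $|X-Y|^2$ attains its minimum at some $p\in M$. There we have $Y=E(p,s)$ for some $s\in\R$, and $s\lambda_i\le1$ for all $i$. Put $a=|s|\sqrt{S_0}$. By \eqref{eq:shrinker},
\[
-sH=s\langle X,N\rangle=s\langle Y,N\rangle-s^2\le|s|r_0=\frac a3 .
\]
We apply Lemma~\ref{lem:algebra} with $x_i=s\lambda_i$. In view of \eqref{eq:exp} and $0\le1-\sigma^{-2}\le1$, we obtain at $(p,s)$
\begin{align*}
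e^{-\frac{|Y|^2}{2\sigma^2}}|\det dE|
&=e^{-\frac{|X|^2+s^2}{2\sigma^2}}\,e^{-sH(1-\sigma^{-2})}\prod_i(1-s\lambda_i)e^{s\lambda_i}\\
&\le e^{-\frac{|X|^2}{2\sigma^2}}(1+a)e^{-\frac{2a}3}.
\end{align*}
Moreover,
\[
\int_\R\bigl(1+|s|\sqrt{S_0}\bigr)e^{-\frac23|s|\sqrt{S_0}}\dd s=\frac{15}{2\sqrt{S_0}}.
\]
The area formula on the normal bundle, followed by \eqref{eq:scale}, now gives
\[
\int_{B_{r_0}(0)}e^{-\frac{|Y|^2}{2\sigma^2}}\dd Y
\le\frac{15}{2\sqrt{S_0}}\int_Me^{-\frac{|X|^2}{2\sigma^2}}\dd\mu
\le\frac{15\,\sigma^n}{2\sqrt{S_0}}\int_Md\mu_\varphi .
\]
Comparing with \eqref{eq:markov}, we conclude $\mathcal F(M)\ge\frac4{45}\sigma\sqrt{S_0}$, as required.
\end{proof}

\section{An upper bound on the Gaussian volume}

Throughout this section, $X:M^n\to\R^{n+1}$ is a complete embedded self-shrinker with bounded $S$, and
\[
\kappa=\Bigl(1+\sup_MS\Bigr)^{1/2},\qquad \Lambda=\overline{X(M)}.
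\]
Our purpose is to prove the following estimate.

\begin{proposition}\label{prop:upper}
The map $X$ is proper, the normal exponential map is injective on $\{|s|<\frac1{2\kappa}\}$, and
\[
\mathcal F(M)\le\frac{12}{11}\,\kappa .
\]
\end{proposition}

Since $M$ might accumulate on itself, we work with $\Lambda$. It is a lamination, by the standard argument for minimal hypersurfaces; compare Solomon \cite{Solomon} and \cite[Appendix~B]{CMIV}. We record what we need.

\begin{lemma}\label{lem:lamination}
Through each $x\in\Lambda$ there passes a hypersurface $G_x\subset\Lambda$ which satisfies \eqref{eq:shrinker} and $1+S\le\kappa^2$, with the following properties.
\begin{enumerate}
\item $G_x$ is the graph of a function $f$ over the disc $\{|z|<1/\kappa\}$ in its tangent plane at $x$, and $|f(z)|\le\kappa^{-1}-\sqrt{\kappa^{-2}-|z|^2}$.
\item Two of these graphs coincide near any common point. If $x_j\to x$, then $G_{x_j}\to G_x$ smoothly on compact subsets.
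\item The unit normal of $G_x$ at $x$ is, up to sign, a locally Lipschitz function of $x\in\Lambda$. Its Lipschitz constant near $x$ is at most $C(n,\kappa)(1+|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $x\in X(M)$, and write $M$ near $x$ as a graph over its tangent plane. Let $\theta$ be the angle between $N$ and $N(x)$. Since $|\lambda_i|\le\kappa$, the derivative of $\sin\theta$ along rays of the tangent plane is at most $\kappa$. Hence $\sin\theta\le\kappa|z|$. By completeness, the graph extends to the whole disc and satisfies (1). For general $x\in\Lambda$, we take a limit of such graphs, using interior elliptic estimates.

Two limit graphs cannot cross transversally, because $X$ is injective. Suppose that they are tangent at a point. Near that point, the approximating pieces of $M$ are graphs over a common small disc, and they are disjoint or equal. So the limits are ordered, and they coincide there by the strong maximum principle. In particular, $G_x$ does not depend on the approximating sequence, and (2) follows.

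For $x'\in\Lambda$ near $x$, write $G_x$ and $G_{x'}$ as graphs over the same disc. By (2), their difference $w$ does not change sign. It solves a uniformly elliptic equation
\[
\sum_{i,j}a_{ij}w_{ij}+\sum_ib_iw_i+w=0,
\]
where the $a_{ij}$ are uniformly Lipschitz and $|b|\le C(1+|x|)$. The Harnack inequality and the interior gradient estimate, on a disc of radius comparable to $(1+|x|)^{-1}$, give $|\nabla w(0)|\le C(1+|x|)|w(0)|$. This implies (3).
\end{proof}

Let $\hat\Lambda$ be the set of pairs $p=(x,N)$, where $x\in\Lambda$ and $N$ is a unit normal of $G_x$ at $x$. The oriented graphs piece together to divide $\hat\Lambda$ into {\it leaves}. Each leaf is a complete immersed self-shrinker with a global unit normal and with $1+S\le\kappa^2$.

The graph $G_x$ cuts $B_{1/\kappa}(x)$ into two sides. Let $\Lambda^+(p)$ be the set of points of $\Lambda\cap B_{1/\kappa}(x)$ which lie strictly on the side to which $N$ points. Fix $0<c<1/\kappa$, and define the distance to the next sheet by
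\[
u(p)=\min\bigl\{c,\ \dist\bigl(x,\Lambda^+(p)\bigr)\bigr\}.
\]
If $\Lambda^+(p)$ is empty, then $u(p)=c$. The differential inequality in the next proof is a weighted form of Frankel's argument \cite{Frankel}.

\begin{lemma}\label{lem:dichotomy}
On each leaf $L$, either $u\equiv0$ or $u\equiv c$.
\end{lemma}

\begin{proof}
Let $p=(x,N)\in L$. For $q\in L$ close to $p$, the graphs at $p$ and $q$ agree in a ball about $x$ of radius larger than $c$. Hence
\begin{equation}\label{eq:local}
u(q)=\min\bigl\{c,\ \dist\bigl(X(q),\Lambda^+(p)\bigr)\bigr\},
\end{equation}
and $u$ is locally Lipschitz on $L$. If $u(p)=0$, then by Lemma~\ref{lem:lamination} there are graphs converging to $G_x$ from the side of $N$, so $u=0$ near $p$. As $L$ is connected, we may assume $u>0$ on $L$.

We first show that $u$ is integrable. Let $0<s<u(p)/2$. By Lemma~\ref{lem:lamination}\,(1), the closed ball of radius $s$ about $x+sN$ lies, apart from $x$, strictly on the side of $N$. Its points are at distance less than $u(p)$ from $x$. So this ball meets $\Lambda$ only at $x$. Consequently,
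\begin{equation}\label{eq:injective}
E\ \text{ is injective on }\ \{(p,s)\in\hat\Lambda\times\R:\ 0<s<u(p)/2\}.
\end{equation}
We have $(1-t)e^t\ge e^{-t^2}$ for $|t|\le1/2$. Thus \eqref{eq:exp} gives, for $|s|\le\frac1{2\kappa}$,
\begin{equation}\label{eq:jacobian}
e^{-\frac{|E|^2}2}|\det dE|\ge e^{-s^2(S+\frac12)}e^{-\varphi}\ge(1-\kappa^2s^2)e^{-\varphi}.
\end{equation}
From \eqref{eq:injective} and \eqref{eq:jacobian}, we infer
\begin{equation}\label{eq:integrable}
\frac38\int_Lu\dd\mu_\varphi\le(2\pi)^{\frac{n+1}2}.
\end{equation}

Now suppose that $u(p)<c$. Let $y$ be a point of the closure of $\Lambda^+(p)$ nearest to $x$. If $y$ were on $G_x$, then $u$ would vanish at the corresponding point of $L$. So $y\in\Lambda^+(p)$, and a neighborhood $G'$ of $y$ in $G_y$ is contained in $\Lambda^+(p)$. We have $x=y+u(p)N'$, where $N'$ is a unit normal of $G'$. Let $\lambda_i'$ and $H'$ be the corresponding curvatures of $G'$.

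Since $u(p)<1/\kappa$, the points near $x$ can be written as $y'+\rho N'(y')$, with $y'\in G'$ and $\rho$ depending smoothly on the point. By \eqref{eq:local}, $u\le\rho$ on $L$ near $p$, with equality at $p$. At $x$ we have $D\rho=N'$. The Hessian $D^2\rho$ has $N'$ in its kernel, and its other eigenvalues are $-\lambda_i'/(1-\rho\lambda_i')\le-\lambda_i'$. Hence
\[
\bar\Delta\rho-\langle x,D\rho\rangle\le-H'-\langle y,N'\rangle-\rho=-\rho .
\]
The component of $N$ orthogonal to $N'$ has length $|\nabla\rho|$, where $\nabla$ is the gradient on $L$. Putting $K=\kappa/(1-\kappa c)$, we obtain from \eqref{eq:restrict}
\[
\mathcal L\rho\le-\rho+K|\nabla\rho|^2\qquad\text{at }p.
\]
Therefore
\begin{equation}\label{eq:barrier}
\mathcal L\bigl(1-e^{-K\rho}\bigr)\le-K\rho e^{-K\rho}<0\qquad\text{at }p.
\end{equation}

Let $v=1-e^{-Ku}$. At a point where $u<c$, the function $1-e^{-K\rho}$ touches $v$ from above. At a point where $u=c$, a constant does. So $\mathcal Lv\le0$ on $L$ in the barrier sense, and hence weakly. Since $0\le v\le Ku$, \eqref{eq:integrable} and Lemma~\ref{lem:L1} show that $v$ is smooth and $\mathcal Lv=0$. By \eqref{eq:barrier}, there is then no point with $u<c$.
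\end{proof}

We exclude the first alternative by a Bochner formula for the normal field. For smooth foliations, this kind of argument is found in Barbosa--Kenmotsu--Oshikiri \cite{BKO}.

\begin{lemma}\label{lem:nofoliation}
We have $u\equiv c$ on $\hat\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $u(x,N)=0$, and regard $N$ as pointing upward. We claim that $\Lambda$ contains all points near $x$ which lie above $G_x$. Over a small disc, choose a graph in $\Lambda$ lying strictly above $G_x$ and very close to it. Let $W$ be the region between the two graphs. By Lemma~\ref{lem:lamination}, the tangent planes at points of $\Lambda\cap\overline W$ are almost horizontal.

If $W\not\subset\Lambda$, there is a short vertical open segment in $W\setminus\Lambda$ whose end points lie in $\Lambda$. Let $x'$ be the lower end point and $N'$ the upward normal there. The upper end point belongs to $\Lambda^+(x',N')$, so $u(x',N')<c$. Lemma~\ref{lem:dichotomy} gives $u(x',N')=0$. Thus graphs in $\Lambda$ converge to $G_{x'}$ from above, and they must cross the segment. This contradiction proves the claim.

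So, near every $x\in\Lambda$, each side of $G_x$ is either contained in $\Lambda$ or disjoint from $\Lambda$. Let $\Omega$ be the closure of the interior of $\Lambda$. Then $\Omega$ is a non-empty closed domain, and its boundary, which may be empty, is smooth and satisfies \eqref{eq:shrinker}. Passing to a double cover of $\Omega$ if necessary, we regard $N$ as a locally Lipschitz unit vector field on $\Omega$.

For a vector field $V$ on $\Omega$, put $\Div_\varphi V=\Div V-\langle x,V\rangle$, where $\Div$ is now the Euclidean divergence. If $V$ is smooth, then
\begin{equation}\label{eq:bochner}
\Div_\varphi\bigl((\Div_\varphi V)V-D_VV\bigr)=(\Div_\varphi V)^2-\tr\bigl((DV)^2\bigr)-|V|^2 .
\end{equation}
If moreover $V=\chi N$ on $\partial\Omega$ for a function $\chi$, then on $\partial\Omega$
\[
\bigl\langle(\Div_\varphi V)V-D_VV,N\bigr\rangle
=\chi\bigl(\Div_{\partial\Omega}V-\langle x,V\rangle\bigr)
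=-\chi^2\bigl(H+\langle x,N\rangle\bigr)=0 .
\]
Hence, for such $V$ with compact support, the right-hand side of \eqref{eq:bochner} has integral zero against $e^{-|x|^2/2}dx$. The same is true for the Lipschitz field $V=\chi N$, where $\chi\in C_c^\infty(\R^{n+1})$. Indeed, its boundary values are smooth, so it is a $W^{1,2}$ limit of smooth fields which have these boundary values and are supported in a fixed compact set.

At a point where $N$ is differentiable, $DN$ takes values in $N^\perp$ and equals $-h$ on $N^\perp$. Therefore $\Div_\varphi N=0$ and $\tr((DN)^2)=S$ almost everywhere. For $V=\chi N$, we get
\[
\Div_\varphi V=D_N\chi,\qquad
\tr\bigl((DV)^2\bigr)=\chi^2S+2\chi\langle D_NN,D\chi\rangle+(D_N\chi)^2 .
\]
It follows that
\[
\int_\Omega\chi^2(1+S)e^{-\frac{|x|^2}2}\dd x
=-2\int_\Omega\chi\langle D_NN,D\chi\rangle e^{-\frac{|x|^2}2}\dd x .
\]
Choose $0\le\chi\le1$ with $\chi=1$ on $B_a(0)$ and $|D\chi|\le1$. By Lemma~\ref{lem:lamination}\,(3), $|D_NN|\le C(1+|x|)$. So the right-hand side tends to zero as $a\to\infty$, while the left-hand side has a positive limit. This is a contradiction.
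\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Lemma~\ref{lem:nofoliation} holds for every $c<1/\kappa$. Hence
\begin{equation}\label{eq:onesheet}
\Lambda\cap B_{1/\kappa}(x)=G_x\cap B_{1/\kappa}(x)\qquad\text{for all }x\in\Lambda.
\end{equation}
Thus $\Lambda$ is a properly embedded hypersurface, and it is connected because $X(M)$ is dense in it. The map $X:M\to\Lambda$ is an injective local isometry and $M$ is complete, so it is a diffeomorphism. In particular, $X$ is proper. By \eqref{eq:injective}, $E$ is injective on $\{|s|<\frac1{2\kappa}\}$. Integrating \eqref{eq:jacobian} over this set, we obtain
\[
(2\pi)^{\frac{n+1}2}\ge\int_{-1/2\kappa}^{1/2\kappa}(1-\kappa^2s^2)\dd s\int_Md\mu_\varphi
=\frac{11}{12\kappa}\int_Md\mu_\varphi .
\]
This completes the proof.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
Let $S_0=\inf_MS$. If $S_0<27(n+1)$, then $S_0^2\le27(n+1)\sup_MS$, and the assertion holds. Otherwise, $X$ is proper by Proposition~\ref{prop:upper}, and Propositions~\ref{prop:lower} and~\ref{prop:upper} give
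\[
\frac{4S_0}{45\sqrt{27(n+1)}}\le\mathcal F(M)\le\frac{12}{11}\Bigl(1+\sup_MS\Bigr)^{1/2}.
\]
Since $27\,(135/11)^2<4067$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=4067(n+1)$. Theorem~\ref{thm:pinch} gives $S^2\le b(1+S)$. Hence $S\le b+1\le4100(n+1)$.
\end{proof}

For Theorem~\ref{thm:finite}, we need a reduction to closed self-shrinkers. It is obtained by the usual dimension reduction at infinity.

\begin{lemma}\label{lem:closed}
Every positive number in $\mathcal S_n$ is the value of $S$ on a closed member of $\mathcal M_k$ for some $1\le k\le n$.
\end{lemma}

\begin{proof}
Let $M\in\mathcal M_n$ be non-compact with $S>0$. Since $M$ is proper, there is an integral curve $x(\tau)$ of $\nabla\varphi=X+HN$ with $|x(0)|>\sqrt{nS}$. Along it,
\[
\Bigl|\frac d{d\tau}\bigl(e^{-\tau}x(\tau)\bigr)\Bigr|=e^{-\tau}|H|\le e^{-\tau}\sqrt{nS}.
\]
So $e^{-\tau}x(\tau)$ converges to a vector $\omega\ne0$, and $|x(\tau)-e^\tau\omega|\le\sqrt{nS}$. Thus the translates $M-t\omega$, $t\ge1$, all meet a fixed ball.

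The right-hand side of \eqref{eq:translate} is integrable over $0<t<\infty$. Hence there are $t_j\to\infty$ such that
\begin{equation}\label{eq:sequence}
t_j^2\int_M\langle\omega,N\rangle^2e^{-\frac{|X-t_j\omega|^2}2}\dd\mu\longrightarrow0 .
\end{equation}
The Simons identity $\frac12\mathcal LS=|\nabla h|^2+S(1-S)$ shows that $|\nabla h|$ is constant. Together with \eqref{eq:onesheet}, this shows that a subsequence of $M-t_j\omega$ converges locally in $C^2$. The limit is non-empty and properly embedded, and it has the same constant $S$. We have
\[
H+\langle X-t_j\omega,N\rangle=-t_j\langle\omega,N\rangle .
\]
By \eqref{eq:sequence}, the limit therefore satisfies \eqref{eq:shrinker} and $\langle\omega,N\rangle=0$. So each of its components is a product $M'\times\R$, where $M'$ is a complete embedded self-shrinker of dimension $n-1$ with the same $S$. We repeat the argument as long as the factor is non-compact. Since $S>0$, the process stops at a closed factor of positive dimension.
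\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(1) Fix $a$ with $a^2>4100\,n(n+1)$, and let $M\in\mathcal M_n$. At a minimum point of $\varphi$, \eqref{eq:basic} gives $|X|^2=H^2\le n$. By Theorem~\ref{thm:main} and \eqref{eq:basic},
\begin{equation}\label{eq:nocritical}
|\nabla\varphi|^2\ge|X|^2-nS>0\qquad\text{where }|X|\ge a .
\end{equation}
Hence $M$ is transversal to $\partial B_a(0)$, and the gradient flow of $\varphi$ shows that $M$ is diffeomorphic to $M\cap B_a(0)$. If $M$ is closed, then it lies in $B_a(0)$.

Let $M_j$ be a sequence in $\mathcal M_n$. By Theorem~\ref{thm:main}, the constants $\kappa$ in \eqref{eq:onesheet} are uniformly bounded. By interior elliptic estimates, a subsequence converges smoothly on compact sets, with multiplicity one. The limit $M_\infty$ is a non-empty properly embedded solution of \eqref{eq:shrinker} with constant $S$, and it also satisfies \eqref{eq:nocritical}. By transversality, $M_j\cap B_a(0)$ is diffeomorphic to $M_\infty\cap B_a(0)$ for large $j$. So $M_j$ is diffeomorphic to $M_\infty$. In particular, $M_\infty$ is connected and belongs to $\mathcal M_n$. This proves both assertions of (1). It also shows that the closed members of $\mathcal M_n$ form a compact set.

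(2) and (3) Let $\Sigma\in\mathcal M_k$ be closed. We use the Lyapunov--Schmidt reduction as in Simon \cite{Simon}. For small $w\in C^{2,\alpha}(\Sigma)$, let $\mathcal H(w)$ and $S(w)$ be the functions $H+\langle X,N\rangle$ and $S$ of the normal graph of $w$, regarded as functions on $\Sigma$. Both are real analytic maps into $C^{0,\alpha}(\Sigma)$. The linearization of $\mathcal H$ at $0$ is the self-adjoint elliptic operator $\mathcal L+S+1$. Let $\Pi$ be the $L^2(d\mu_\varphi)$ projection onto its finite-dimensional kernel $\mathcal K$.

By the inverse function theorem, $\mathcal H+\Pi$ has a real analytic local inverse $\Psi$. Every small solution of $\mathcal H(w)=0$ satisfies $w=\Psi(\Pi w)$. For $\xi\in\mathcal K$, let $\bar S(\xi)$ be the mean value of $S(\Psi(\xi))$ over $\Sigma$. For small $\varepsilon>0$, put
\[
Z=\Bigl\{\xi\in\mathcal K:\ |\xi|\le\varepsilon,\quad
\int_\Sigma\Bigl(\mathcal H(\Psi(\xi))^2+\bigl(S(\Psi(\xi))-\bar S(\xi)\bigr)^2\Bigr)\dd\mu=0\Bigr\}.
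\]
The graphs of $\Psi(\xi)$, $\xi\in Z$, are closed members of $\mathcal M_k$, and they include all members near $\Sigma$. The set $Z$ is compact and semianalytic. So it has finitely many components, and any two points of a component are joined in it by a piecewise $C^1$ path; see \cite{BM}.

Self-shrinkers are critical points of the Gaussian volume. Hence the Gaussian volume is constant on each component of $Z$. The continuous function $\bar S$ maps each component onto a point or a compact interval. In the second case, there is a path along which $S$ varies. By compactness, finitely many sets $Z$ account for all closed members of $\mathcal M_1,\dots,\mathcal M_n$. This proves (2).

Finally, if $\Sigma\in\mathcal M_k$, then $\Sigma\times\R^{n-k}\in\mathcal M_n$. By Lemma~\ref{lem:closed}, $\mathcal S_n$ is therefore the union of $\{0\}$ and these finitely many sets $\bar S(Z)$. This proves (3).
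\end{proof}

\end{document}
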